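\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Optimal quantum phase operators built from field quadratures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The unitary two-mode phase operator is a function of two commuting field quadratures. Restricted to one mode it becomes $\hat E_+=\sum_n a_n|n\rangle\langle n+1|$ with $1-a_n\sim1/(8n)$, while the Susskind-Glogower operator has $a_n=1$. We determine how small this correction can be for unitary phase operators built from $K$ commuting quadratures, each of which may be chosen using the values of the preceding ones. For fixed $K\ge2$, the smallest mean correction over $N\le n\le2N$ is of order $N^{-2+2/K}$. For unrestricted $K$, an explicit operator has correction $\ln N/(16n^2)$ to leading order, on average over every fixed fraction of this range, and the constant $1/16$ is proved optimal. The resulting phase variance at mean photon number $N$ is $(1+o(1))\ln N/(8N^2)$. This is half of the Wiseman-Killip limit for adaptive homodyne detection.
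\end{abstract}

\section*{Introduction}

The ideal phase factor of a single mode of light is represented by the Susskind-Glogower (SG) operator \cite{SG}, $\hat E_{SG}=\sum_n|n\rangle\langle n+1|$, which fails to be unitary. Damgaard \cite{D} obtained a unitary operator from the vector potential by including the backward moving mode and taking the phase of $\hat a_{\bm k}+\hat a_{-\bm k}^\dagger$. When the extra mode is empty, this operator reduces to
\begin{equation}
\hat E_+=\sum_{n=0}^\infty a_n|n\rangle\langle n+1|,\qquad
a_n=\frac{\Gamma(n+3/2)}{n!\sqrt{n+1}}=1-\frac1{8n}+O(n^{-2}).
\label{het}
\end{equation}
The same unitary operator describes heterodyne detection \cite{SW,DS}, and the weights go back to Paul \cite{Paul}; see also \cite{WK}. The correction has a physical cost, since it adds about $2(1-a_n)$ to the phase variance of a field with about $n$ photons.

Extensions that reproduce $\hat E_{SG}$ exactly are known \cite{Ban,BDS,PS}, but they are not built from linear optics and field quadratures. For those that are, Wiseman \cite{W} showed that it pays to choose the quadratures adaptively. The mark II scheme of Wiseman and Killip \cite{WK} has $1-a_n\approx1/(16n^{3/2})$. Using Collett's analysis of squeezed states \cite{C}, they also argued that the variance added by any such scheme at photon number $N$ is asymptotically at least
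\begin{equation}
\frac{\ln N}{4N^2}.
\label{WKlimit}
\end{equation}
Berry and Wiseman \cite{BW} found a feedback rule that comes very close to this value in simulations. Berry \cite{B} reports that it can be surpassed in some circumstances, so the observation that (\ref{WKlimit}) is not absolute is his. I know of no earlier determination of the true constant, nor of the best rate for a fixed number of quadratures. (Protocols that send many probes through the phase shift, such as \cite{RMB}, address a different problem.)

This paper settles both questions. For the operators defined in the next section, put $a_n=\langle n|\hat E_+|n+1\rangle$ and $d_n=1-\re a_n\in[0,2]$. We will show that with a fixed number $K\ge2$ of quadratures,
\begin{equation}
c_KN^{-2+2/K}\le\inf\frac1N\sum_{N\le n\le2N}d_n\le C_KN^{-2+2/K}
\label{resK}
\end{equation}
for large $N$, where $c_K,C_K>0$. Eq.\ (\ref{het}) belongs to the case $K=2$, and five quadratures already give a better exponent than mark II. For each large $N$ we will then construct an operator, with real $a_n$ and $K=O(\ln^2N)$, such that for all fixed $1\le r_1<r_2\le2$,
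\begin{equation}
\sum_{r_1N\le n\le r_2N}d_n=(1+o(1))\sum_{r_1N\le n\le r_2N}\frac{\ln N}{16n^2}.
\label{resSharp}
\end{equation}
No choice of quadratures, however many, gives a smaller leading term. It follows that the \emph{total} phase variance can be brought down to half of (\ref{WKlimit}). We will also prove that (\ref{WKlimit}) is a valid bound for operators that must stay accurate at photon numbers far below $N$.

Throughout, $L=\ln N$, limits refer to $N\to\infty$, and $c,C$ are positive constants that may change from line to line. The error terms in the lower bounds are uniform over the operators considered.

\section*{Resolving the field in terms of adaptive quadratures}

We identify $\mathbb C$ with $\mathbb R^2$, so that $v\cdot z=\re(\bar vz)$ and $iv$ is perpendicular to $v$. Let mode $0$ be the signal, take $K$ further modes, and let $\hat x_j$ be the quadrature $\hat a+\hat a^\dagger$ of mode $j$. Let $\hat U_j$ be a beam splitter between modes $0$ and $j$ whose reflectivity and phase are Borel functions of $\hat x_1,\dots,\hat x_{j-1}$. For a real Borel function $\Phi$, define
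\begin{equation}
\hat E=\hat U^\dagger e^{i\Phi(\hat x_1,\dots,\hat x_K)}\hat U,\qquad \hat U=\hat U_K\cdots\hat U_1 .
\label{chain}
\end{equation}
This operator is unitary, and it is measured by $K$ homodyne detectors with feedforward. We call it a \emph{chain}, and write $\hat E_+$ for its compression to the vacuum of modes $1,\dots,K$.

Beam splitters turn a coherent state $|\alpha\rangle$ into a product of coherent states. Given the earlier outcomes, $x_j$ therefore has the normal distribution
\begin{equation}
x_j\sim\mathcal N(t_j\cdot2\alpha,\,1),\qquad \sum_j|t_j|^2\le1,
\label{xs}
\end{equation}
where $t_j\in\mathbb C$ depends on $x_1,\dots,x_{j-1}$. Every such choice of the $t_j$ can be realized. Since a bounded operator is determined by its expectation values in coherent states, (\ref{xs}) and $\Phi$ determine $\hat E_+$. Eq.\ (\ref{het}) is the case $t_1=1/\sqrt2$, $t_2=i/\sqrt2$, $\Phi=\arg(x_1+ix_2)$. (The angle $\phi$ of \cite{D} is our $-\Phi$.)

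The first step is to pass to the Wigner picture, in which a chain becomes a classical experiment. Draw $z\sim\mathcal N(2\alpha,I)$ and observe
\begin{equation}
y_j=v_j\cdot z+w_j,\qquad J_j=\sum_{l\le j}v_lv_l^T,\qquad b_j=\sum_{l\le j}v_ly_l .
\label{ys}
\end{equation}
The $w_j$ are independent standard normal variables, and $v_j$ depends on $y_1,\dots,y_{j-1}$. Put $S_j=(I+J_j)^{-1}$. Before step $j$, the conditional law of $z$ is $\mathcal N(S_{j-1}(2\alpha+b_{j-1}),S_{j-1})$. Hence
\begin{equation}
x_j=\frac{y_j-v_j^TS_{j-1}b_{j-1}}{(1+v_j^TS_{j-1}v_j)^{1/2}},\qquad
t_j=\frac{S_{j-1}v_j}{(1+v_j^TS_{j-1}v_j)^{1/2}}
\end{equation}
satisfy $x_j\sim\mathcal N(t_j\cdot2\alpha,1)$, and the records $x$ and $y$ determine each other. The Sherman-Morrison formula gives $t_jt_j^T=S_{j-1}-S_j$, so with $J=J_K$,
\begin{equation}
\sum_j|t_j|^2=2-\tr(I+J)^{-1}=1-\frac{1-\det J}{\det(I+J)}.
\end{equation}
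Thus \emph{every experiment (\ref{ys}) with $\det J\le1$ is realized by a chain}.

Conversely, if $\sum_j|t_j|^2<1$, the matrices $S_j=I-\sum_{l\le j}t_lt_l^T$ are positive definite. The differences of their inverses are positive of rank at most one, and they define the $v_j$. For an arbitrary chain, replace each $t_j$ by $\gamma t_j$ with $\gamma<1$. This replaces $\alpha$ by $\gamma\alpha$ in (\ref{xs}), so the resulting contractions converge weakly to $\hat E_+$ as $\gamma\to1$. It is therefore enough to prove lower bounds for experiments of the form (\ref{ys}).

Given $z$, the record $\omega$ of such an experiment has a law of the form
\begin{equation}
p(d\omega|z)=\exp\big(b\cdot z-\tfrac12z^TJz\big)M(d\omega),\qquad J\ge0,\quad\det J\le1,
\label{kernel}
\end{equation}
where $b$ and $J$ are functions of $\omega$ and the measure $M$ does not depend on $z$. Our lower bounds for unrestricted $K$ use only (\ref{kernel}). They thus also cover any measurement whose elements are multiples of squeezed-state projectors, as in continuous adaptive detection \cite{WK}, because the Wigner functions of these elements have this form.

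Next we relate $d_n$ to the classical error. Define the loss $\ell=1-\cos(\Phi-\arg z)$, and let $u(\nu)$ be its mean when $z$ is uniform on the circle $|z|^2=4\nu$. Put $\alpha=\sqrt\nu e^{i\theta}$ and average $\re\,e^{-i\theta}\langle\alpha|\hat E_+|\alpha\rangle=\EE\cos(\Phi-\theta)$ over $\theta$. Given $z$, the angle $\arg z-\theta$ is symmetric and independent of $\Phi$. We obtain
\begin{equation}
\sum_nq_n(\nu)(1-d_n)=\int_0^\infty Q(\nu,\nu')\big(1-u(\nu')\big)\,d\nu',
\end{equation}
where, with $I_1$ the modified Bessel function,
\begin{equation}
q_n(\nu)=\frac{e^{-\nu}\nu^{n+1/2}}{n!\sqrt{n+1}},\qquad
Q(\nu,\nu')=2e^{-2\nu-2\nu'}I_1\big(4\sqrt{\nu\nu'}\big).
\end{equation}
Here $\sum_nq_n$ is the Poisson mean of $\sqrt{\nu/(n+1)}$, and $\int Q\,d\nu'$ is the mean of $\cos\arg z$ for $z\sim\mathcal N(2\sqrt\nu,I)$. Taylor expansion to third order gives $1-1/(8\nu)+O(\nu^{-2})$ for both. Consequently,
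\begin{equation}
\sum_nq_n(\nu)d_n=\int_0^\infty Q(\nu,\nu')u(\nu')\,d\nu'+O(\nu^{-2}).
\label{smoothed}
\end{equation}

Let $W\subset[N/10,10N]$ be an interval, and let $W^+$ be $W$ extended by $N^{2/3}$ at each end. We integrate (\ref{smoothed}) over $W$ extended by half as much. Both kernels are nonnegative, and their integrals over all $\nu$ are at most $1$ and tend to $1$. (For $q_n$ the integral is the weight in (\ref{het}), and $Q$ is symmetric.) With either argument fixed and of order $N$, their mass at distance more than $N^{2/3}/2$ from it is $O(e^{-cN^{1/3}})$, by the Poisson, gamma and normal tail bounds. Since $d_n$ and $u$ lie in $[0,2]$, this yields
\begin{equation}
\begin{aligned}
\sum_{n\in W}d_n&\le(1+o(1))\int_{W^+}u\,d\nu+O(|W^+|/N^2),\\
\int_Wu\,d\nu&\le(1+o(1))\sum_{n\in W^+}d_n+O(|W^+|/N^2).
\end{aligned}
\label{transfer}
\end{equation}

To estimate integrals of $u$, we let $z\sim\mathcal N(0,NI)$ from now on. This is a device for computing and not an assumption about the field. The variable $\nu=|z|^2/4$ then has density $(2/N)e^{-2\nu/N}$, and $\EE[\ell\,|\,\nu]=u(\nu)$. Given the record so far, $z$ has the law $\Pi=\mathcal N(\mu,\Sigma)$, where
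\begin{equation}
P=\Sigma^{-1}=N^{-1}I+J,\qquad\mu=\Sigma b.
\end{equation}
We will follow the two numbers $D=\det P$ and $R^2=\mu^TP\mu$, which start at $N^{-2}$ and $0$. Since $\det J\le D$, any experiment that ends with $D=1$ is allowed. The formula for a $2\times2$ inverse and the Cayley-Hamilton theorem give, respectively,
\begin{equation}
(i\mu)^T\Sigma\,(i\mu)=\frac{R^2}{D},\qquad R^2\tr\Sigma=|\mu|^2+\frac{|b|^2}{D}.
\label{ident}
\end{equation}

Call $h=v^T\Sigma v$ the \emph{size} of a step. The variable $\xi=(y-v\cdot\mu)/\sqrt{1+h}$ is standard normal and independent of the earlier outcomes. The usual Gaussian update, $b\to b+vy$ and $\Sigma\to\Sigma-\Sigma vv^T\Sigma/(1+h)$, gives
\begin{equation}
D\to(1+h)D,\qquad R^2\to R^2+y^2-\xi^2.
\label{update}
\end{equation}
Call the step \emph{transverse} if $v\cdot\mu=0$. Such a step measures the estimated phase quadrature, as proposed in \cite{W}. In this case $y=\sqrt{1+h}\,\xi$, and
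\begin{equation}
R^2\to R^2+h\xi^2.
\label{transverse}
\end{equation}
A similar simplification underlies the mark II scheme \cite{WK}. By (\ref{ident}), $R^2$ sets the transverse error when $D=1$. The task is therefore to multiply $D$ by $N^2$ while adding as little as possible to $R^2$.

\section*{The phase operator}

Both of our constructions begin with two steps of equal size in the directions $1$ and $i$. These are transverse, since $\mu=0$ before the first and $\mu$ is real before the second. Together they form an isotropic observation. The later rules will commute with rotations and reflections, up to the immaterial sign of $v_j$. Hence $\hat E_+=\sum_na_n|n\rangle\langle n+1|$ with real $a_n$, just as in (\ref{het}). On the null event that $\mu$ vanishes later on, any direction and any value of $\Phi$ may be used. Let
\begin{equation}
\mathcal W=\{z:\ 1.9\le|z|/\sqrt N\le2.9\},
\end{equation}
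which contains the range $N\le\nu\le2N$ in its interior.

Let us first fix $K\ge2$. Make $K$ transverse steps of size $h=N^{2/K}-1$, and set $\Phi=\arg\mu$. At the end, $D=1$, $\EE R^2=Kh$ and $\Sigma\le(N/h)I$, so $|z-\mu|>\sqrt N$ has probability at most $e^{-h/2}$. If instead $|z-\mu|\le\sqrt N$ and $z\in\mathcal W$, the angle between $z$ and $\mu$ is acute and $|z||\mu|\ge N$. Then $\ell\le\sin^2(\Phi-\arg z)\le(i\mu\cdot z)^2/N^2$, and (\ref{ident}) gives
\begin{equation}
\EE[\one_{\mathcal W}\,\ell]\le\frac{Kh}{N^2}+2e^{-h/2}.
\end{equation}
With (\ref{transfer}), this proves the upper bound in (\ref{resK}).

Small steps are more economical, but they require protection against errors close to $\pi$, a difficulty also met in \cite{BW}. We will pay for this protection only when a test calls for it. Put
\begin{equation}
\kappa=L^{3/4},\qquad H=L^{1/2},\qquad\lambda=6L/N,\qquad m=\lceil L^2\rceil,
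\end{equation}
and define $h$ by $(1+\kappa)^2(1+h)^m=N^2/H$. Then $h\to0$ and $mh=(2+o(1))L$. The operator is the following chain, with $K=m+5$.
\begin{enumerate}
\item Make the two initial steps with size $\kappa$, followed by $m$ transverse steps of size $h$. Now $D=1/H$.
\item Test whether $\sqrt N\le|\mu|\le3\sqrt N$ and $\tr\Sigma\le0.6|\mu|^2/L$. If the test fails, make two steps with $v=\sqrt\lambda$ and $v=i\sqrt\lambda$. Otherwise take $v=0$ twice.
\item Make one transverse step of size $1/D-1$. If $\mu$ and $\mu'$ are the means before and after it, set $\Phi=\arg\mu+\im(\mu'/\mu)$.
\end{enumerate}
After the initial steps we always have $\Sigma\le(N/\kappa)I$. Stage 2 therefore leaves
\begin{equation}
H^{-1}\le D\le H^{-1}(1+2\lambda N/\kappa)+\lambda^2=O(L^{-1/4}).
\end{equation}
So stage 3 is well defined for large $N$, and it ends with $D=1$.

We start by showing that the test is usually passed. At the end of stage 1, (\ref{transverse}) gives $R^2=\kappa(\xi_1^2+\xi_2^2)+h\sum_{j=3}^{m+2}\xi_j^2$, so $R^2/L\to2$ in probability. Also $|z-\mu|/\sqrt N\to0$ in probability. During this stage $b$ is a martingale with increments $v_j\sqrt{1+h_j}\,\xi_j$, where $h_j$ is the size of step $j$. Moreover, $|v_1|^2=|v_2|^2=\kappa/N$ and $\sum_j|v_j|^2\le\tr P=D\tr\Sigma\le2DN/\kappa$. Thus
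\begin{equation}
\frac{\EE|b|^2}{D}\le\frac{2H\kappa(1+\kappa)}{N}+\frac{2(1+h)N}{\kappa}=o(N).
\end{equation}
By the second identity in (\ref{ident}), $L\tr\Sigma/|\mu|^2\to1/2$ in probability on the event $z\in\mathcal W$. The probability that $z\in\mathcal W$ and the test fails therefore tends to zero.

For the rest of this section, $\mu$, $\Sigma$, $R$ and $D$ denote the values just before stage 3. All moments of $R^2/L$ are bounded, because by (\ref{update}) stage 2 adds at most $2\lambda|z|^2+2w_{m+3}^2+2w_{m+4}^2$ to $R^2$. Write $z/\mu=1+\sigma+i\tau$. Given the record at this point, $\sigma$ and $\tau$ are centered normal variables with
\begin{equation}
\operatorname{Var}\sigma\le\frac{\tr\Sigma}{|\mu|^2},\qquad
\operatorname{Var}\tau=\frac{R^2}{D|\mu|^4}\le\frac{HR^2}{|\mu|^4}.
\label{vars}
\end{equation}
Let $\mathcal G$ be the event that $\frac12\sqrt N\le|\mu|\le4\sqrt N$ and $1+\sigma>0$. Suppose that $z\in\mathcal W$ but $\mathcal G$ does not occur.

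If the test failed, this requires $|z-\mu|>\sqrt N$. Since then $\Sigma\le I/\lambda$, the probability is at most $e^{-\lambda N/2}=N^{-3}$.

If the test was passed, then $1+\sigma\le0$ and $|z/\mu|^2\ge(1.9/3)^2>0.6^2+0.2^2$. So either $|\tau|\ge0.2$ or $\sigma\le-1.6$. By (\ref{vars}) and a fourth moment bound, the first case has probability $O(L^3/N^4)$. The second has probability at most $\exp(-1.6^2L/1.2)\le N^{-2.1}$. Altogether,
\begin{equation}
\PP(z\in\mathcal W,\ \mathcal G^c)=o(N^{-2}).
\label{bad}
\end{equation}

The last step measures $\tau$ and multiplies its variance by $D$. With $\tau'=\im(\mu'/\mu)$, we thus have
\begin{equation}
\tau-\tau'=R\eta/|\mu|^2,
\end{equation}
where $\eta$ is standard normal and independent of the complete record. Put $\chi=\arg(z/\mu)$, so that $\ell\le\frac12(\chi-\tau')^2$. When $z\in\mathcal W$ and $\mathcal G$ occurs, $\chi=\arcsin(\tau|\mu|/|z|)$. Both $|\tau|$ and $\big||z/\mu|-1\big|$ are at most $|z-\mu|/|\mu|$, and $|\arcsin x-x|\le x^2$. Hence $|\chi-\tau|\le C|\tau||z-\mu|/\sqrt N$. The Cauchy-Schwarz inequality, applied conditionally on the record before stage 3, now gives
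\begin{equation}
\EE\big[\one_{\mathcal W}\one_{\mathcal G}(\chi-\tau)^2\big]\le\frac{CH\,\EE R^2}{\kappa N^2}=o(L/N^2).
\label{linear}
\end{equation}

It remains to evaluate the main term. Let $\mathcal A\subset\mathcal W$ be an annulus whose radii are fixed multiples of $\sqrt N$, and define
\begin{equation}
Z=\one_{\mathcal A}(z)\one_{\mathcal G}\frac{R^2N^2}{L|\mu|^4},\qquad
F(z)=\one_{\mathcal A}(z)\frac{2N^2}{|z|^4}.
\end{equation}
By the preceding paragraphs, $Z-F(\mu)$ and $F(\mu)-F(z)$ tend to zero in probability. All their moments are bounded, so they tend to zero in mean square. As $\eta$ is independent of $\mu$, we get $\EE[Z\eta^2]=\EE F(z)+o(1)$. Combining this with (\ref{bad}) and (\ref{linear}) yields
\begin{equation}
\EE[\one_{\mathcal A}\,\ell]\le\EE\Big[\one_{\mathcal A}\frac{L}{16\nu^2}\Big]+o(L/N^2).
\end{equation}
We remove the density of $\nu$ by dividing $\mathcal A$ into finitely many annuli, on each of which that density is constant up to an arbitrarily small relative error. Eq.\ (\ref{transfer}) then gives the upper bound in (\ref{resSharp}).

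\section*{The smallest possible correction}

Consider now any experiment obeying (\ref{kernel}), and write $e^{-i\Phi}z=X+iY$, so that
\begin{equation}
\ell\ge\frac{Y^2}{2|z|^2}.
\label{lossY}
\end{equation}
The idea is that an accurate experiment makes $\Pi$ a thin ellipse along a line through the origin. All these lines meet, and the ellipses must average to $\mathcal N(0,NI)$, so they cannot be too long. The constraint $\det J\le1$ then prevents them from being too thin.

We will use that every real normal variable $G$ satisfies
\begin{equation}
\PP\big(G^2\le\epsilon^2\,\EE G^2\big)\le2\epsilon.
\label{anti}
\end{equation}
To see this, take $\EE G^2=1$ and check that the density is below $1$ on $[-\frac12,\frac12]$. This is clear if the standard deviation is at least $\frac12$. Otherwise the mean exceeds $0.86$ in modulus, and a normal density at distance $x$ from its mean is at most $1/(x\sqrt{2\pi e})$.

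Let $N^{-1/2}\le\delta\le1$ and $\delta'=L^3\delta$. Under the final law $\Pi$, let $X_0$ and $s^2\le N$ be the mean and variance of $X$, and let $\rho^2$ be the second moment of $Y$. Outside an event of probability $O(L^{-2})$, we have
\begin{equation}
\rho\le L^2|Y|,\qquad|X-X_0|\le2s\sqrt{\ln L},\qquad\Pi(|z|\le2\delta')\le2L^2\delta'^2/N.
\label{typical}
\end{equation}
These follow from (\ref{anti}), the normal tail bound, and Markov's inequality with $\EE\,\Pi(|z|\le2\delta')=\PP(|z|\le2\delta')\le2\delta'^2/N$.

Suppose that (\ref{typical}) holds, that $|Y|\le\delta$, and that $\sqrt N\le|z|\le3\sqrt N$. Then $\delta'\ge L\rho$, so $\Pi(|Y|>\delta')\le2e^{-(L-1)^2/2}$, and hence $\Pi(|X|\le\delta')\le3L^2\delta'^2/N$. If $s\ge\delta'$, averaging the density of $X$ at opposite points also gives
\begin{equation}
\Pi(|X|\le\delta')\ge\frac{2\delta'}{\sqrt{2\pi eN}}\,e^{-X_0^2/(2s^2)}.
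\end{equation}
Thus $X_0^2/s^2\ge\ln(N/\delta^2)-O(\ln L)$. Since $|X_0|\le|z|+2s\sqrt{\ln L}$, we find
\begin{equation}
s^2\le(1+o(1))\frac{|z|^2}{\ln(N/\delta^2)}.
\label{sbound}
\end{equation}
This holds trivially if $s<\delta'$. Finally, $\tr\Sigma\le s^2+\rho^2\le s^2+L^4$, and the smallest eigenvalue $J_{\min}$ of $J$ is at least $1/\tr\Sigma-1/N$. We have shown that \emph{outside an event of probability $O(L^{-2})$},
\begin{equation}
|Y|\le\delta\ \text{ and }\ \sqrt N\le|z|\le3\sqrt N
\quad\Longrightarrow\quad
J_{\min}\ge(1-o(1))\frac{\ln(N/\delta^2)}{|z|^2}.
\label{key}
\end{equation}

Let us apply this to the short interval $W_N=[N,N+N/L)$. Let $\mathcal A$ be the annulus on which $\nu$ lies in $W_N$ shortened by $N^{2/3}$ at each end. Its probability is of order $1/L$, and on it $|z|^2=(4+o(1))N$. We claim that
\begin{equation}
\EE[\ell\,|\,\mathcal A]\ge(1-o(1))\frac{L}{16N^2}.
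\label{claim}
\end{equation}
We may assume that the left side is at most $L/N^2$. With $\delta=L/\sqrt N$, eq.\ (\ref{lossY}) then gives $\PP(|Y|>\delta\,|\,\mathcal A)=O(1/L)$. By (\ref{key}) and $\det J\le1$, we have
\begin{equation}
P\le\Lambda I,\qquad\Lambda=(2+o(1))N/L,
\label{Lambda}
\end{equation}
with probability $1-o(1)$ given $\mathcal A$. With probability $1-o(1)$ we also have $|X|\le r_+-1$, where $r_+$ is the outer radius of $\mathcal A$, because the width of $\mathcal A$ tends to infinity.

Condition on $z\in\mathcal A$ and on values of $\omega$ and $X$ with these two properties. Then $|Y|$ has a density proportional to $\cosh(\beta y)e^{-\gamma y^2/2}$ on an interval $[B_1,B_2]$, for some $\beta$, some $\gamma\le\Lambda$ and some $B_2\ge1$. The ratio of this density to $e^{-\Lambda y^2/2}$ is nondecreasing on $[0,B_2]$. The second moment of $Y$ is therefore at least that of $\mathcal N(0,1/\Lambda)$ conditioned to lie in $[-B_2,B_2]$, which is $(1-o(1))/\Lambda$. With (\ref{lossY}) this proves (\ref{claim}).

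The density of $\nu$ is constant on $W_N$ up to a factor $1+o(1)$, so (\ref{transfer}) turns (\ref{claim}) into
\begin{equation}
\sum_{n\in W_N}d_n\ge(1-o(1))\sum_{n\in W_N}\frac{\ln n}{16n^2}.
\label{lower}
\end{equation}
Adding this over consecutive intervals of the same form completes the proof of (\ref{resSharp}), and shows that no chain has a smaller leading term.

We turn to the lower bound in (\ref{resK}). Suppose that, for some fixed $K\ge2$ and a sequence of values of $N$, there are chains with $N^{-1}\sum_{N\le n\le2N}d_n=o(N^{-2+2/K})$. Now let $\mathcal A$ be the event $1.1N\le\nu\le1.9N$, whose probability is constant. By (\ref{transfer}) and (\ref{lossY}),
\begin{equation}
\EE[Y^2\,|\,\mathcal A]=o(N^{-1+2/K}).
\label{contra}
\end{equation}
Eq.\ (\ref{key}) with $\delta=1$ shows that $J_{\min}\ge1/N$, and hence $D\le4$, with probability $1-o(1)$ given $\mathcal A$. By (\ref{anti}) and Markov's inequality, outside an event of probability $(2K+4)\epsilon$ we have
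\begin{equation}
\begin{gathered}
Y^2\ge\epsilon^2\rho^2,\qquad y_j^2\ge\epsilon^2(1+h_j)\ \text{ for all }j,\\
\sum_j\xi_j^2\le K/\epsilon,\qquad\tr(\Sigma+\mu\mu^T)\le2N/\epsilon.
\end{gathered}
\end{equation}
Fix $\epsilon$ with $(2K+4)\epsilon<\PP(\mathcal A)/2$. Eq.\ (\ref{update}) gives $\sum_jy_j^2=R^2+\sum_j\xi_j^2$, and therefore $N^2D=\prod_j(1+h_j)\le C(1+R^2)^K$. Since $\rho^2$ is at least the smallest eigenvalue of $\Sigma+\mu\mu^T$,
\begin{equation}
\rho^2\ge\frac{\det(\Sigma+\mu\mu^T)}{\tr(\Sigma+\mu\mu^T)}\ge c\,\frac{1+R^2}{DN}\ge c\,N^{-1+2/K}D^{-1+1/K}.
\end{equation}
Thus $Y^2\ge cN^{-1+2/K}$ with probability at least $\frac12-o(1)$ given $\mathcal A$. This contradicts (\ref{contra}), and (\ref{resK}) is proved.

We can also identify the condition under which (\ref{WKlimit}) is recovered. Assume in addition that
\begin{equation}
d_n\le L^C/N^2\qquad\text{for }N/L^3\le n\le N.
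\label{wide}
\end{equation}
This holds, for example, for any single operator with $d_n=O(\ln n/n^2)$. Put $g=\sqrt N/L$ and $\mathcal C=\{X<0,\ g\le|z|\le3g\}$. Since $\ell\ge1$ on $\mathcal C$, eq.\ (\ref{transfer}) with $g^2$ in place of $N$ gives $\PP(\mathcal C)\le L^{O(1)}/N^2$. By Markov's inequality we may add the condition $\Pi(\mathcal C)\le L^{O(1)}/N^2$ to (\ref{typical}). In the derivation of (\ref{sbound}), the rectangle $-2g\le X\le-g$, $|Y|\le\delta'$ now gives
\begin{equation}
\Pi(\mathcal C)\ge\frac{g}{\sqrt{2\pi N}}\exp\Big(-\frac{(|X_0|+2g)^2}{2s^2}\Big)-2e^{-(L-1)^2/2}.
\end{equation}
Hence $(|X_0|+2g)^2/s^2\ge4L-O(\ln L)$, and (\ref{sbound}) and (\ref{key}) hold with $4L$ in place of $\ln(N/\delta^2)$. This halves $\Lambda$ in (\ref{Lambda}), so \emph{under (\ref{wide}) the bound (\ref{lower}) holds with $8$ in place of $16$}. For the added variance $2d_n$, that is exactly (\ref{WKlimit}).

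This shows where the factor of two comes from. The argument for (\ref{WKlimit}) counts the whole phase distribution of a squeezed state, including the tail that just crosses the origin. That tail lies at photon numbers far below $N$, which the field need not occupy.

\section*{The uncertainty of the phase}

Let the state $\sum_nc_n|n\rangle$ be shifted by a completely unknown phase $\theta$. The variance of $e^{-i\theta}\hat E$, with $\theta$ uniform, is
\begin{equation}
|\Delta E|^2=1-\Big|\sum_na_nc_n^*c_{n+1}\Big|^2,
\end{equation}
which for a weighted shift is the variance considered in \cite{D}. Let $V(N)$ be its infimum over all chains and all states with $c_n\ge0$ and $\sum_nnc_n^2\le N$. The condition $c_n\ge0$ is no restriction for operators with $a_n\ge0$, which is the class considered in \cite{WK}. For the operator (\ref{het}) alone, the infimum is asymptotically $1/(4N)$ \cite{BWZ}.

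With $c_{-1}=0$, put
\begin{equation}
\mathcal E=1-\re\sum_na_nc_nc_{n+1}=\frac12\sum_{n\ge-1}(c_{n+1}-c_n)^2+\sum_nd_nc_nc_{n+1}.
\label{energy}
\end{equation}
Then $|\Delta E|^2\le2\mathcal E-\mathcal E^2$. Adding a suitable constant to $\Phi$ gives equality, with $\mathcal E\le1$.

For an upper bound, fix $0<\epsilon<1$ and use our operator with $N'=N/(1+\epsilon)$ in place of $N$. Take $c_n$ proportional to $\sin(\pi(n-N')/(\epsilon N'))$ on $N'\le n\le N$, and zero elsewhere. The first sum on the right of (\ref{energy}) is $O(\epsilon^{-2}N^{-2})$. By (\ref{resSharp}), and approximation of the sine by step functions, the second is at most $(1+o(1))L/(16N'^2)$. Here $\epsilon$ is arbitrarily small.

For a lower bound, we may assume $\mathcal E\le L/N^2$. The Cauchy-Schwarz inequality gives $c_n^2\le2(n+1)\mathcal E$, so the probability of $n<N/L$ is $O(1/L)$. Cover $[N/L,3N/2]$ by consecutive intervals of the form used in (\ref{lower}). Each has length $O(N/L)$, and $\ln n=(1+o(1))L$ on all of them. On each interval, let $\tilde c_n$ be the constant equal to the smallest of the values $c_j$ and $c_{j+1}$ with $j$ in that interval. Cauchy-Schwarz on each interval gives
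\begin{equation}
\sum(c_n-\tilde c_n)^2\le C(N/L)^2\mathcal E=O(1/L),
\end{equation}
where the sum runs over the intervals. Hence $\sum|c_n^2-\tilde c_n^2|\to0$. Using (\ref{lower}) and the tangent line bound $N^2/n^2\ge(3-2n/N)_+$, we obtain
\begin{equation}
\mathcal E\ge\sum d_n\tilde c_n^2\ge\frac{L}{16N^2}\Big(\sum_{n\ge0}c_n^2\,(3-2n/N)_+-o(1)\Big)\ge(1-o(1))\frac{L}{16N^2}.
\end{equation}
The two bounds match, and we conclude that
\begin{equation}
V(N)=(1+o(1))\frac{\ln N}{8N^2}.
\end{equation}

A last remark concerns the scope of these results. They are asymptotic, the error terms obtained here decay slowly, and no gain over \cite{BW} is claimed at any particular photon number. The optimal operator depends on $N$, and its weights are controlled on average rather than one by one. The lower bound on the variance does not cover the combination of weights $a_n$ and amplitudes $c_n$ that both have nontrivial phases.

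\section*{Conclusion}

The two-mode phase operator is the case $K=2$ of a family of unitary phase operators that need only beam splitters and quadrature measurements. With $K$ quadratures, the best mean correction to the SG operator is of order $N^{-2+2/K}$. With $O(\ln^2N)$ quadratures it falls from $1/(8n)$ to $\ln N/(16n^2)$, and further quadratures cannot improve the leading term. The corresponding phase variance is asymptotically $\ln N/(8N^2)$. This is half of the Wiseman-Killip limit, which remains a valid bound for operators that are also required to be accurate at much smaller photon numbers.

\begin{thebibliography}{99}
\bibitem{SG} L. Susskind and J. Glogower, Physics \textbf{1}, 49 (1964).
\bibitem{D} M. J. Damgaard, \emph{Correction to the quantum phase operator for photons}, arXiv:1704.07637.
\bibitem{SW} J. H. Shapiro and S. S. Wagner, IEEE J. Quantum Electron. \textbf{20}, 803 (1984).
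\bibitem{DS} G. M. D'Ariano and M. F. Sacchi, \emph{Two-mode heterodyne phase detection}, arXiv:quant-ph/0109145.
\bibitem{Paul} H. Paul, Fortschr. Phys. \textbf{22}, 657 (1974).
\bibitem{WK} H. M. Wiseman and R. B. Killip, Phys. Rev. A \textbf{56}, 944 (1997); Phys. Rev. A \textbf{57}, 2169 (1998), arXiv:quant-ph/9710056.
\bibitem{Ban} M. Ban, J. Math. Phys. \textbf{32}, 3077 (1991).
\bibitem{BDS} F. Buscemi, G. M. D'Ariano and M. F. Sacchi, \emph{Unitary realizations of the ideal phase measurement}, arXiv:quant-ph/0304071.
\bibitem{PS} J.-P. Pellonp\"a\"a and J. Schultz, \emph{On measurements of the canonical phase observable}, arXiv:1303.0127.
\bibitem{W} H. M. Wiseman, Phys. Rev. Lett. \textbf{75}, 4587 (1995).
\bibitem{C} M. J. Collett, Phys. Scr. \textbf{T48}, 124 (1993).
\bibitem{BW} D. W. Berry and H. M. Wiseman, \emph{Phase measurements at the theoretical limit}, Phys. Rev. A \textbf{63}, 013813 (2000), arXiv:quant-ph/0002059.
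\bibitem{B} D. W. Berry, \emph{Adaptive phase measurements}, PhD thesis, University of Queensland, arXiv:quant-ph/0202136.
\bibitem{RMB} M. A. Rodr\'iguez-Garc\'ia, L. Medina-Dozal and F. E. Becerra, \emph{Full-period optical phase estimation with Heisenberg scaling using displaced squeezed states and Gaussian measurements}, arXiv:2607.02960.
\bibitem{BWZ} D. W. Berry, H. M. Wiseman and Z.-X. Zhang, Phys. Rev. A \textbf{60}, 2458 (1999), arXiv:quant-ph/9812023.
\end{thebibliography}

\end{document}
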